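\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title[Bombieri-Vinogradov without Hal\'asz]{Bombieri-Vinogradov for multiplicative functions, without Hal\'asz's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Granville and Shao proved a Bombieri-Vinogradov Theorem for multiplicative functions, which saves $(\log x)^{1-\varepsilon}$ once $\lfloor 1/\varepsilon^2\rfloor$ characters have been removed. We give a short proof from the Siegel-Walfisz Theorem, the large sieve and Shiu's bound. Hal\'asz's Theorem in arithmetic progressions, on which the original proof rests, is replaced by one application of Bessel's inequality. By changing a single lemma we also recover their theorem for a fixed residue class, with moduli up to $x^{\frac{17}{33}-\delta}$ in place of $x^{\frac{20}{39}-\delta}$.
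\end{abstract}

\maketitle

\section{Stating the Bombieri-Vinogradov Theorem for multiplicative functions}

The primes up to $x$ are evenly spread over the reduced residue classes to most moduli below $x^{1/2-\delta}$. A multiplicative function $f$ need not be, since it may resemble a character of small conductor, and so the main term has to allow for such characters. Let
\[
S_f(x,\chi):=\sum_{n\le x}f(n)\overline\chi(n).
\]
If $\Xi$ is a set of primitive characters, write $\Xi_q$ for the set of characters mod $q$ that they induce. For $(a,q)=1$ put
\begin{equation}\label{Delta}
\begin{split}
\Delta_\Xi(f,x;q,a)&:=\sum_{\substack{n\le x\\ n\equiv a \bmod q}}f(n)-\frac1{\varphi(q)}\sum_{\chi\in\Xi_q}\chi(a)S_f(x,\chi)\\
&\phantom{:}=\frac1{\varphi(q)}\sum_{\substack{\chi \bmod q\\ \chi\notin\Xi_q}}\chi(a)S_f(x,\chi).
\end{split}
\end{equation}
The usual error term is $\Delta:=\Delta_{\{1\}}$.

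Let $F(s)=\sum f(n)n^{-s}$ and $-F'(s)/F(s)=\sum\Lambda_f(n)n^{-s}$. As in \cite{GHS,GS}, the class $\mathcal C$ consists of the multiplicative $f$ with $|\Lambda_f(n)|\le\Lambda(n)$ for every $n$.

\subsection{Removing the exceptional characters}
List the primitive characters of conductor at most $\log x$ as $\psi_1,\psi_2,\dots$, in decreasing order of
\[
\sigma_f(x,\psi):=\sup_{x^{1/2}<X\le x}|S_f(X,\psi)|/X,
\]
and let $\Delta_k:=\Delta_{\{\psi_1,\dots,\psi_k\}}$. We write $q\sim Q$ for $Q<q\le 2Q$.

\begin{theorem}\label{main}
Fix $\varepsilon>0$ and let $k=\lfloor1/\varepsilon^2\rfloor$. If $f\in\mathcal C$ and $Q\le x^{1/2}/(\log x)^6$ then
\[
\sum_{q\sim Q}\max_{(a,q)=1}|\Delta_k(f,x;q,a)|\ll_\varepsilon\frac x{(\log x)^{1-\varepsilon}}.
\]
\end{theorem}

For $Q\le x^{1/2-\delta}$ this is the main theorem of Granville and Shao \cite[Theorem 1.2]{GS}. Its proof is complete by the end of section \ref{sec:deduce}.

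\subsection{Passing the $x^{1/2}$-barrier}
The restriction $Q\le x^{1/2}/(\log x)^6$ comes from one application of the large sieve. In section \ref{sec:beyond} we replace that step, using the same estimate of Bettin and Chandee \cite{BC} as in \cite{GS}.

\begin{theorem}\label{beyond}
Fix $\delta,\varepsilon>0$ and let $k=\lfloor1/\varepsilon^2\rfloor$. If $f\in\mathcal C$, $Q\le x^{\frac{17}{33}-\delta}$ and $1\le|a|\le x/(\log x)^2$ then
\[
\sum_{\substack{q\sim Q\\ (a,q)=1}}|\Delta_k(f,x;q,a)|\ll_{\delta,\varepsilon}\frac x{(\log x)^{1-\varepsilon}}.
\]
\end{theorem}

\begin{corollary}\label{SWcor}
Suppose that $f\in\mathcal C$ satisfies the $1$-Siegel-Walfisz criterion, that is, $\Delta(f,X;q,a)\ll X/\log X$ whenever $X\ge2$ and $(a,q)=1$. Then both theorems hold with $\Delta$ in place of $\Delta_k$, with constants that also depend on the one in the criterion.
\end{corollary}

These two statements contain Theorem 1.8 of \cite{GS}, where $1\le |a|\ll Q\le x^{\frac{20}{39}-\delta}$, and Corollary 1.1 of \cite{GS}. We do not treat the results of that paper on functions supported on smooth numbers, or its lower bounds.

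\subsection{The method, and earlier work}
Granville and Shao factor each modulus into a smooth part and a rough part, and remove the rough part by developing an argument of Green \cite{Gre}. For the smooth part they invoke the form of Hal\'asz's Theorem in progressions, with exceptional characters, due to Granville, Harper and Soundararajan \cite{GHS}. Their sequel \cite{GS2} handles large conductors by the large sieve instead. However it leaves in the main term every character of conductor up to a power of $\log x$, so that one still needs \cite{GHS} to get down to $k$ characters.

We avoid Hal\'asz's method altogether. Cut the primes into short intervals. Up to a small error, the condition $n\le x$ depends only on the intervals in which the prime factors of $n$ lie, and so $S_f(x,\chi)$ is essentially a sum of products of short sums over primes. We take the absolute value of every short sum. This discards all cancellation between different intervals, but the theorem needs none. What remains is in effect the mean value of a non-negative multiplicative function, which Chebyshev's estimate bounds in terms of a single quantity $E(\chi)$. Bessel's inequality in each interval gives
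\[
\sum_\psi E(\psi)^2\le(\log\log x)^2,
\]
summed over all primitive $\psi$ of small conductor. This one inequality shows both that at most $k$ characters are exceptional, and that the sum over all the others is small.

I have not found this substitute for Hal\'asz's Theorem in the literature, but its components have a history. The exponent $1/\sqrt{k+1}$ arises from the near-orthogonality of characters in \cite{BGS,GHS}, where this is applied to Euler products. The plan of keeping two factors for an $L^2$ estimate is taken from \cite{GHS}. Separating variables by short intervals is standard, and the way we bound a non-negative mean value goes back at least to Hall \cite{Hal}.

The other steps are known arguments, which we give in full. Lemma \ref{bilinear} uses Ramar\'e's weight, as in \cite{MR,Gre,GS}. Lemma \ref{largesieve} is the classical bilinear estimate (compare \cite[Theorem 0]{BFI}), and Lemma \ref{swap} follows \cite[Lemma 3.1]{GS}. Section \ref{sec:beyond} is Linnik's dispersion method as used in \cite{Gre,GS}, with all small conductors removed beforehand as in Drappeau \cite{Dr}. The exponent $\frac{17}{33}$ is that of Fouvry and Radziwi\l\l\ \cite{FR}, who obtained it when the values $f(p)$ satisfy a Siegel-Walfisz condition. Pascadi \cite{Pas} has recently improved on \cite{BC}; we make no attempt to use this.

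\subsection*{Notation}
Throughout, $x$ is large, $L:=\log x$ and $R:=L^{10}$. Let $\A$ be the set of primitive characters of conductor at most $R$, so that $|\A|\le R^2$. Since $\theta:=1/\sqrt{k+1}<\varepsilon$, we may fix $0<\gamma<\frac12$ with $\theta+3\gamma\le\varepsilon$. Put
\[
\eta:=L^{-1+\theta+2\gamma},\qquad\text{so that}\qquad \eta\log L\ll L^{-1+\varepsilon}.
\]
We also fix $0<\kappa\le\frac1{10}$. Any value will do for Theorem \ref{main}, while for Theorem \ref{beyond} it is small in terms of $\delta$. Implied constants may depend on $\varepsilon,\gamma,\kappa$. If $u$ has finite support then $S_u(\chi)$ and $\Delta_\Xi(u;q,a)$ denote the sums over all $n$.

\section{Classical estimates}

We freely use the estimates of Chebyshev and Mertens, and the bounds $\varphi(r\ell)\ge\varphi(r)\varphi(\ell)$, $q/\varphi(q)\ll\log\log 3q$ and $\sum_{\ell\sim T}1/\varphi(\ell)\ll1$. Theorem \ref{main} needs only four other facts.

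Shiu's bound \cite{Shi} states that if $u$ is multiplicative with $0\le u\le1$, and if $q\le X^{2/3}$ and $(a,q)=1$, then
\begin{equation}\label{Shiu}
\sum_{\substack{n\le X\\ n\equiv a \bmod q}}u(n)\ll\frac X{\varphi(q)\log X}\exp\Big(\sum_{p\le X}\frac{u(p)}p\Big).
\end{equation}
The Siegel-Walfisz Theorem \cite[Chapter 22]{Dav} states that for fixed $A>0$, and any $\chi$ of modulus at most $(\log X)^A$,
\begin{equation}\label{SW}
\sum_{n\le X}\Lambda(n)\chi(n)=\1_{\chi\text{ principal}}\,X+O_A\big(X/(\log X)^A\big).
\end{equation}
The large sieve \cite[Chapter 27]{Dav} states that, with $*$ denoting a sum over primitive characters,
\begin{equation}\label{LS}
\sum_{r\le T}\frac r{\varphi(r)}\ \sideset{}{^*}\sum_{\psi \bmod r}\Big|\sum_{n\le N}a_n\overline\psi(n)\Big|^2\ll(N+T^2)\sum_{n\le N}|a_n|^2.
\end{equation}
Finally, Bombieri's form of Bessel's inequality \cite{Bom} states that in any inner product space
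\begin{equation}\label{Bessel}
\sum_i|\langle u,v_i\rangle|^2\le\|u\|^2\max_i\sum_j|\langle v_i,v_j\rangle|.
\end{equation}

Only \eqref{SW} could make our constants ineffective, and it is effective now that Landau-Siegel zeros have been ruled out \cite{OAI}, \cite[Corollary 2]{Gra}. The proofs below do not otherwise depend on that result.

\section{Rounding the prime factors}

For a prime power $d$ let $w_f(d):=\Lambda_f(d)/\log d$ and $w(d):=\Lambda(d)/\log d$, so that $|w_f(d)|\le w(d)\le1$. A \emph{factorization} of $n$ is an ordered tuple $\mathbf d=(d_1,\dots,d_j)$ of prime powers, with $j\ge0$, whose product is $n$. Put
\[
w_f(\mathbf d):=\frac{w_f(d_1)\cdots w_f(d_j)}{j!},\qquad w(\mathbf d):=\frac{w(d_1)\cdots w(d_j)}{j!}.
\]
Expanding $F=\exp(\log F)$ and $\zeta=\exp(\log\zeta)$ gives
\begin{equation}\label{exp}
f(n)=\sum_{\mathbf d}w_f(\mathbf d)\qquad\text{and}\qquad1=\sum_{\mathbf d}w(\mathbf d),
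\end{equation}
summed over the factorizations of $n$. Hence every subsum of the first sum has absolute value at most $1$.

We call the intervals $(e^{i/L^2},e^{(i+1)/L^2}]$, for integers $i\ge0$, \emph{cells}. Let $y$ and $z$ be the largest endpoints of cells with $y\le\exp(L^\gamma)$ and $z\le x^\kappa$. Note that $y$ exceeds any fixed power of $L$. Let $\omega(\mathbf d)$ be the number of $i$ with $y<d_i\le z$, and let $\mathbf d^*$ be the product of the left endpoints of the cells of $d_1,\dots,d_j$. As $j\le2\log n$, we have
\begin{equation}\label{round}
n^{1-2/L^2}\le\mathbf d^*\le n.
\end{equation}
Given $x^{1/2}<X\le x$, we say that $\mathbf d$ is \emph{good} if
\[
X/L<\mathbf d^*\le X\qquad\text{and}\qquad\omega(\mathbf d)\ge3.
\]
This depends only on the cells of the $d_i$, and not on their order. By \eqref{round}, if $n$ has a good factorization then $X/L<n\le Xe^{3/L}\le 2X$. We will replace $f$ by
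\[
g_X(n):=\sum_{\substack{\mathbf d\text{ a good}\\ \text{factorization of }n}}w_f(\mathbf d).
\]

\begin{lemma}\label{approx}
If $q\le X^{2/3}$ and $(a,q)=1$ then
\[
\sum_{n\equiv a \bmod q}|f(n)\1_{n\le X}-g_X(n)|\ll\frac{\eta X}{\varphi(q)}.
\]
\end{lemma}

\begin{proof}
Each term is at most $1$, by \eqref{exp}. So the $n\le2X/L$ and the $n>X$ contribute $\ll X/(qL)$. If $2X/L<n\le X$ then every factorization of $n$ has $X/L<\mathbf d^*\le X$, by \eqref{round}. Let $\nu(n)$ count the primes $p\in(y,z]$ with $p\,\|\,n$. Each of these occurs in every factorization of $n$, and so the term vanishes unless $\nu(n)\le2$. Now $\1_{\nu(n)\le2}\le t^{\nu(n)-2}$ with $t=1/\log L$, and $\sum_{p\le X}t^{\nu(p)}/p\le\gamma\log L+O(1)$. Applying \eqref{Shiu} to $t^{\nu(n)}$, these $n$ contribute $\ll XL^{\gamma-1}(\log L)^2/\varphi(q)$.
\end{proof}

\begin{lemma}\label{bilinear}
The function $g_x$ is a sum of at most $L^4$ convolutions $\alpha*\beta$ with $|\alpha|,|\beta|\le1$, where $\alpha$ is supported on the integers $m\sim M$, $\beta$ is supported on the prime powers $n\sim N$, and
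\[
y\le N\le z,\qquad x/L\le MN\le2x.
\]
\end{lemma}

\begin{proof}
Multiply each term of $g_x$ by $1=\sum_i\1_{y<d_i\le z}/\omega(\mathbf d)$. By symmetry we may replace this by $j\1_{y<d_j\le z}/\omega(\mathbf d)$, which turns $1/j!$ into $1/(j-1)!$. Fix the cell $I\subset(y,z]$ of $d_j$, and let $N$ be its left endpoint. Then goodness and $\omega(\mathbf d)$ depend only on $d_1,\dots,d_{j-1}$. Therefore $g_x=\sum_I\alpha_I*(w_f\1_I)$, where $|\alpha_I|\le1$ by \eqref{exp}, and $\alpha_I$ is supported on $x/(LN)<m\le2x/N$. There are at most $L^3$ such cells, and we split each $\alpha_I$ into $O(\log L)$ dyadic pieces.
\end{proof}

\section{Bounding the contribution of the characters}

\subsection{Small conductors}
For a cell $I$ that contains a prime power, let
\[
W_I:=\sum_{d\in I}w(d),\qquad h_\chi(I):=\frac1{W_I}\Big|\sum_{d\in I}w_f(d)\overline\chi(d)\Big|\le1,
\]
where $d$ runs over prime powers. Write $h_\chi(d)=h_\chi(I)$ for $d\in I$, and define
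\[
E(\chi):=\sum_{y<d\le z}\frac{h_\chi(d)w(d)}d.
\]
This does not depend on $X$.

\begin{lemma}\label{majorant}
For any character $\chi$ we have $S_{g_X}(\chi)\ll XL^{\gamma-1}E(\chi)^2e^{E(\chi)}$.
\end{lemma}

\begin{proof}
The good $j$-tuples are the tuples of prime powers in a disjoint union of products of cells $I_1\times\dots\times I_j$. The sum over one such product factors into $j$ sums, of absolute values $h_\chi(I_i)W_{I_i}$. Therefore
\[
|S_{g_X}(\chi)|\le\sum_{\mathbf d\text{ good}}w(\mathbf d)h_\chi(d_1)\cdots h_\chi(d_j).
\]
Multiply each term by $\frac3L\sum_i\log d_i$, which is at least $1$, and which by symmetry we may replace by $\frac{3j}L\log d_j$. The sum of $h_\chi(d_j)\Lambda(d_j)$ over $d_j\le2X/(d_1\cdots d_{j-1})$ is $\ll X/(d_1\cdots d_{j-1})$, and at least two of $d_1,\dots,d_{j-1}$ lie in $(y,z]$. Renaming $j-1$ as $j$, we obtain
\[
S_{g_X}(\chi)\ll\frac XL\sum_{j\ge2}\frac1{j!}\sum_{\substack{d_1,\dots,d_j\le2x\\ \omega(\mathbf d)\ge2}}\prod_{i=1}^j\frac{h_\chi(d_i)w(d_i)}{d_i}=\frac XL\,(e^E-1-E)\,e^{E'}.
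\]
Here $E=E(\chi)$, and $E'$ is the same sum taken over $d\le y$ and $z<d\le2x$. The result follows since $E'\le\gamma\log L+O(1)$ and $e^E-1-E\le E^2e^E$.
\end{proof}

\begin{lemma}\label{key}
We have $\sum_{\psi\in\A}E(\psi)^2\le(\log L)^2$.
\end{lemma}

\begin{proof}
Let $I\subset(y,z]$ be a cell with left endpoint $N$. If $\psi,\psi'\in\A$ are distinct then $\psi\overline{\psi'}$ is a non-principal character of modulus at most $R^2$. Since $\log N\gg L^\gamma$, \eqref{SW} and partial summation give
\begin{equation}\label{cell}
W_I\gg\frac N{L^3}\qquad\text{and}\qquad\sum_{d\in I}w(d)\psi(d)\overline{\psi'}(d)\ll\frac N{L^3R^3}.
\end{equation}
So for the inner product $\langle u,v\rangle=W_I^{-1}\sum_{d\in I}w(d)u(d)\overline{v(d)}$ we have $\langle\psi,\psi\rangle\le1$ and $\langle\psi,\psi'\rangle\ll R^{-3}$. Taking $u=w_f/w$ in \eqref{Bessel} yields
\[
\sum_{\psi\in\A}h_\psi(I)^2\le1+O(1/R).
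\]
Let $K=\sum_{y<d\le z}w(d)/d=(1-\gamma)\log L+O(1)$. By Cauchy-Schwarz,
\[
\sum_{\psi\in\A}E(\psi)^2\le K\sum_{y<d\le z}\frac{w(d)}d\sum_{\psi\in\A}h_\psi(d)^2\le(1+O(1/R))K^2\le(\log L)^2.\qedhere
\]
\end{proof}

From now on $\Xi$ denotes the set of $\psi\in\A$ with $E(\psi)>\theta\log L$.

\begin{proposition}\label{small}
We have $|\Xi|\le k$. If $q\le x$ and $x^{1/2}<X\le x$ then
\[
\sum_{\chi\in\A_q\setminus\Xi_q}|S_{g_X}(\chi)|\ll\eta X.
\]
\end{proposition}

\begin{proof}
The first claim follows from Lemma \ref{key}, as $(k+1)\theta^2=1$. Suppose that $\psi$ induces $\chi$ mod $q$. A cell contains at most one power of each prime dividing $q$, so $\chi$ and $\psi$ differ at $O(L)$ of its prime powers. By \eqref{cell} we have $h_\chi(d)=h_\psi(d)+O(L^4/y)$ for $y<d\le z$, and so $E(\chi)=E(\psi)+O(1/R)$. By Lemmas \ref{majorant} and \ref{key}, our sum is
\[
\ll XL^{\gamma-1+\theta}\sum_{\psi\in\A}\big(E(\psi)^2+R^{-2}\big)\ll XL^{\gamma-1+\theta}(\log L)^2\ll\eta X.\qedhere
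\]
\end{proof}

\subsection{Large conductors}
Write $u_\ell(n)=u(n)\1_{(n,\ell)=1}$. If $\psi$ mod $r$ induces $\chi$ mod $r\ell$ then $S_u(\chi)=S_{u_\ell}(\psi)$.

\begin{lemma}\label{largesieve}
If $\alpha,\beta$ are as in Lemma \ref{bilinear} and $Q\le x^{1/2}/L^6$ then
\[
\sum_{q\sim Q}\max_{(a,q)=1}|\Delta_\A(\alpha*\beta;q,a)|\ll\frac x{L^5}.
\]
\end{lemma}

\begin{proof}
By \eqref{Delta} the sum is at most
\[
\sum_{\ell\le2Q/R}\frac1{\varphi(\ell)}\sum_{r\sim Q/\ell}\frac1{\varphi(r)}\ \sideset{}{^*}\sum_{\psi \bmod r}|S_{\alpha_\ell}(\psi)S_{\beta_\ell}(\psi)|.
\]
Let $T=Q/\ell$, so that $R/2\le T\le Q$, and note that $M,N\ge y$. By Cauchy-Schwarz and \eqref{LS}, the sum over $r$ is
\[
\ll\frac1T\big((M+T^2)(N+T^2)MN\big)^{1/2}\ll\frac xR+\frac x{y^{1/2}}+Qx^{1/2}\ll\frac x{L^6}.
\]
The sum over $\ell$ contributes a factor $O(L)$.
\end{proof}

\subsection{The characters induced by one primitive character}
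The next lemma will allow us to exchange $\Xi$ for $\{\psi_1,\dots,\psi_k\}$.

\begin{lemma}\label{swap}
Let $Q\le x$, and let $\psi$ be a primitive character mod $r$ with
\begin{equation}\label{harmless}
\sigma_f(x,\psi)\ll\eta\,\varphi(r).
\end{equation}
If $\chi_q$ is the character mod $q$ induced by $\psi$, then
\[
\sum_{q\sim Q,\ r\mid q}\frac{|S_f(x,\chi_q)|}{\varphi(q)}\ll\frac x{L^{1-\varepsilon}}.
\]
\end{lemma}

\begin{proof}
Define $u\in\mathcal C$ by $\Lambda_u(n)=-\Lambda_f(n)\1_{(n,q)>1}$. Then $|u|\le1$, $u$ is supported on the integers $m\mid q^\infty$, and $(u*f)(n)=f(n)\1_{(n,q)=1}$. Separating $m<x^{1/2}$ from $m\ge x^{1/2}$, we obtain
\[
|S_f(x,\chi_q)|\le\sum_{m\mid q^\infty}|S_f(x/m,\psi)|\le x\,\sigma_f(x,\psi)\frac q{\varphi(q)}+x^{3/4}\sum_{m\mid q^\infty}\frac1{m^{1/2}}.
\]
The last sum is at most $\tau(q)^2$, where $\tau$ is the divisor function. Hence $S_f(x,\chi_q)\ll\varphi(r)\eta x\log L$. Finally, the sum of $1/\varphi(q)$ over our $q$ is $\ll1/\varphi(r)$.
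\end{proof}

\section{Deduction of the main theorem}\label{sec:deduce}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{Delta}, $|\Delta_\Xi(f,x;q,a)|$ is at most
\[
|\Delta_\Xi(f\1_{[1,x]}-g_x;q,a)|+\frac1{\varphi(q)}\sum_{\chi\in\A_q\setminus\Xi_q}|S_{g_x}(\chi)|+|\Delta_\A(g_x;q,a)|.
\]
Since $|\Xi|\le k$, we can bound the first term by Lemma \ref{approx}, used with the moduli $q$ and $1$. Proposition \ref{small} bounds the second term. Thus for every $q\le x^{2/3}$ and $(a,q)=1$,
\begin{equation}\label{reduce}
\Delta_\Xi(f,x;q,a)\ll\frac{\eta x}{\varphi(q)}+|\Delta_\A(g_x;q,a)|.
\end{equation}
By Lemmas \ref{bilinear} and \ref{largesieve}, the last term contributes $O(x/L)$ when maximized over $a$ and summed over $q\sim Q$. This proves the theorem with $\Delta_\Xi$ in place of $\Delta_k$.

By Lemma \ref{swap}, it remains to check \eqref{harmless} for each of the at most $2k$ characters $\psi$ mod $r$ that lie in exactly one of $\Xi$ and $\{\psi_1,\dots,\psi_k\}$. Lemma \ref{approx} with $q=1$, and Proposition \ref{small} with $q=r$, show that
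\begin{equation}\label{sigma}
\sigma_f(x,\psi)\ll\eta\qquad\text{for all }\psi\in\A\setminus\Xi.
\end{equation}
This deals with the $\psi_i\notin\Xi$. It also gives $\sigma_f(x,\psi_{k+1})\ll\eta$, because one of $\psi_1,\dots,\psi_{k+1}$ lies outside $\Xi$. Now let $\psi\in\Xi\setminus\{\psi_1,\dots,\psi_k\}$. If $r\le L$ then $\sigma_f(x,\psi)\le\sigma_f(x,\psi_{k+1})\ll\eta$. If $r>L$ then $\sigma_f(x,\psi)\le1\ll\eta\varphi(r)$.
\end{proof}

\section{Moduli beyond $x^{1/2}$}\label{sec:beyond}

Let $\e(t)=e^{2\pi it}$. Bettin and Chandee \cite[Theorem 1]{BC} proved that, for any integer $b\ne0$, any $A,B,C\ge1$ and any complex sequences $\lambda,\mu,\nu$,
\begin{equation}\label{BC}
\begin{split}
&\sum_{h\sim A}\sum_{\substack{s\sim B,\ s'\sim C\\ (s,s')=1}}\lambda_h\mu_s\nu_{s'}\,\e\Big(bh\frac{\overline s}{s'}\Big)\ll_\kappa\|\lambda\|_2\|\mu\|_2\|\nu\|_2\Big(1+\frac{|b|A}{BC}\Big)^{1/2}\\
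&\qquad\qquad\times\Big((ABC)^{\frac7{20}+\kappa}(B+C)^{\frac14}+(ABC)^{\frac38+\kappa}(AB+AC)^{\frac18}\Big),
\end{split}
\end{equation}
where $\overline s$ is the inverse of $s$ mod $s'$. The range $h\sim A$ may also be taken to be the single value $h=1$, with $A=1$. We deduce the following replacement for Lemma \ref{largesieve}.

\begin{proposition}\label{dispersion}
Let $\kappa$ be sufficiently small in terms of $\delta$, and let $\alpha,\beta$ be as in Lemma \ref{bilinear}. If $Q\le x^{\frac{17}{33}-\delta}$ and $1\le|a|\le x/L^2$ then
\[
\sum_{\substack{q\sim Q\\ (a,q)=1}}|\Delta_\A(\alpha*\beta;q,a)|\ll\frac x{L^5}.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{largesieve} we may assume that $Q>x^{1/2}/L^6$. Note that $|a|\le MN/4$. For suitable $|c_q|\le1$, supported on the $q\sim Q$ coprime to $a$, our sum equals $\sum_m\alpha(m)G(m)$, where
\[
G(m)=\sum_q\frac{c_q}{\varphi(q)}\sum_{\substack{\chi \bmod q\\ \chi\notin\A_q}}\chi(a)S_\beta(\chi)\overline\chi(m).
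\]
Fix a smooth $\Phi\ge\1_{[1,2]}$ supported on $[\frac12,3]$. By Cauchy-Schwarz it suffices to prove that
\begin{equation}\label{goal}
\sum_m\Phi(m/M)|G(m)|^2\ll MN^2/R.
\end{equation}
For a periodic function $P$ with mean value $\langle P\rangle$, define the linear functional $\D$ by
\[
\sum_m\Phi(m/M)P(m)=M\langle P\rangle\int\Phi+\D(P).
\]

\emph{The mean value.} We have $\langle\overline\chi\chi'\rangle=0$ unless $\chi$ and $\chi'$ are induced by the same primitive character, and so
\[
\langle|G|^2\rangle\le\sum_{R<r\le2Q}\frac1{\varphi(r)^2}\ \sideset{}{^*}\sum_{\psi \bmod r}\Big(\sum_{\ell\sim Q/r}\frac{|S_{\beta_\ell}(\psi)|}{\varphi(\ell)}\Big)^2.
\]
Orthogonality gives $\sum_{\psi \bmod r}|S_{\beta_\ell}(\psi)|^2\ll\varphi(r)N(N/r+1)$. By Cauchy-Schwarz in $\ell$ we get $\langle|G|^2\rangle\ll N^2/R+NL\ll N^2/R$, as required. It remains to bound $\D(|G|^2)$.

\emph{Restoring the small conductors.} By \eqref{Delta} we have $G=U-V$, where $V$ is defined like $G$ but with $\chi\in\A_q$, and
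\[
U=\sum_n\beta(n)U_n,\qquad U_n(m)=\sum_qc_q\1_{mn\equiv a \bmod q}.
\]
Say that a function has \emph{mass} at most $Z$ if it is a linear combination of indicators of residue classes, with coefficients whose absolute values sum to at most $Z$. In that case $\D(P)\ll Z$. The mass of a product is at most the product of the masses. Now $U$ has mass $\ll NQ$. Each $\chi\in\A_q$ has mass at most $R\tau(q)$, since $\chi(m)=\psi(m)\sum_{d\mid(m,q)}\mu(d)$ for some $\psi\in\A$. So $V$ has mass at most $Nx^{o(1)}$, and
\[
\D(|G|^2)=\sum_{n,n'}\beta(n)\overline{\beta(n')}\,\D(U_n\overline{U_{n'}})+O(N^2Qx^{o(1)}).
\]
The error is acceptable in \eqref{goal}, since $M\ge x^{9/10}/L$.

\emph{The terms $n=n'$.} On the support of $\Phi(m/M)$ we have $mn>a$ and $|U_n(m)|\le\tau(mn-a)$. Also $\langle|U_n|^2\rangle\le\sum_{q,q'\sim Q}1/[q,q']\ll L^3$. By H\"older's inequality, these terms therefore contribute
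\[
\ll\sum_{MN/2\le l\le6MN}\tau(l)\tau(l-a)^2+MNL^3\ll MNL^7\ll MN^2/R.
\]

\emph{The terms $n\ne n'$.} We will show that each $\D(U_n\overline{U_{n'}})\ll M/R$, which gives \eqref{goal}. Being distinct prime powers in $(N,2N]$, the integers $n$ and $n'$ are coprime. Write $q=d\ell$ and $q'=d\ell'$ with $d=(q,q')$, and let $D=d\ell\ell'$. The congruences
\[
mn\equiv a \bmod q,\qquad mn'\equiv a \bmod q'
\]
have a common solution exactly when $d\mid n-n'$ and $(n'\ell,n\ell')=1$. The solutions then form one class $\rho$ mod $D$. Write $\rho n=a+d\ell v$, multiply by $n'$, and compare with $\rho nn'\equiv an \bmod nd\ell'$. This shows that
\[
\rho=\frac an+D\frac v{n\ell'},\qquad\text{with}\quad n'\ell v\equiv b \bmod n\ell',\quad b:=\frac{a(n-n')}d\ne0.
\]
Let $\Psi(t)=\Phi(t+a/(nM))$, which is supported on $[\frac14,4]$. Poisson summation over the class $\rho$ gives
\[
\D(U_n\overline{U_{n'}})=\sum_{d\mid n-n'}\ \sum_{\substack{\ell,\ell'\sim Q/d\\ (n'\ell,n\ell')=1}}c_{d\ell}\overline{c_{d\ell'}}\sum_{h\ne0}\e\Big(bh\frac{\overline{n'\ell}}{n\ell'}\Big)\int\Psi\Big(\frac{Dt}M\Big)\e(-ht)\,\dd t.
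\]
Put $H=x^\kappa Q^2/M\ge1$. The integral is $\ll_j(D/M)^{j-1}|h|^{-j}$ for every $j\ge1$, and $D\le4Q^2$, so the terms with $|h|>H$ contribute $O(1)$ in all. Since $D>Q^2/d$ and $d\le N\le x^\kappa$, we may restrict the integral to $0<t\le4x^{2\kappa}/H$. By Mellin inversion,
\[
\Psi(Dt/M)=\int_{\mathbb R}\widetilde\Psi(\xi)\,(d\ell\ell't/M)^{i\xi}\,\dd\xi,\qquad\text{where}\quad\int_{\mathbb R}|\widetilde\Psi(\xi)|\,\dd\xi\ll1.
\]

For fixed $d,t,\xi$, a fixed sign of $h$ and a dyadic range of $|h|\le H$, we now have a sum of the form \eqref{BC}, with $s=n'\ell$ and $s'=n\ell'$. Here $Q\le B,C\le2x^\kappa Q$, the product of the three norms is $\ll H^{1/2}Q$, and $|b|H/Q^2\le x^{3\kappa}$. As $H\gg Q^2/x$, we conclude that
\[
\begin{split}
\D(U_n\overline{U_{n'}})&\ll x^{O(\kappa)}H^{-1}\cdot H^{\frac12}Q\,\big(H^{\frac7{20}}Q^{\frac{19}{20}}+H^{\frac12}Q^{\frac78}\big)\\
&\ll x^{O(\kappa)}\big(x^{\frac3{20}}Q^{\frac{33}{20}}+Q^{\frac{15}8}\big)\ll x^{1-\delta+O(\kappa)},
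\end{split}
\]
with absolute constants in the exponents. This is $\ll M/R$ once $\kappa$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{beyond}]
Sum \eqref{reduce} over the $q\sim Q$ coprime to $a$, using Lemma \ref{bilinear} and Proposition \ref{dispersion}. The passage from $\Delta_\Xi$ to $\Delta_k$ in section \ref{sec:deduce} applies unchanged.
\end{proof}

\begin{proof}[Deduction of Corollary \ref{SWcor}]
We have proved both theorems for $\Delta_\Xi$. By Lemma \ref{swap} we need only check \eqref{harmless} for those $\psi$ mod $r$ that lie in exactly one of $\Xi$ and $\{1\}$. If $\psi=1\notin\Xi$ this is \eqref{sigma}. If $\psi\ne1$ then, for $x^{1/2}<X\le x$,
\[
S_f(X,\psi)=\sum_{\substack{a \bmod r\\ (a,r)=1}}\overline\psi(a)\Delta(f,X;r,a)\ll\frac{\varphi(r)X}L.\qedhere
\]
\end{proof}

\end{document}
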